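\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.65cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eb}{\overline{\mathcal{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sob}{\mathfrak{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}
\allowdisplaybreaks

\begin{document}

\title[Critical fractional Neumann problems in convex cones]{Critical fractional Neumann problems \\ in the halfspace and in convex cones, \\ for every integrability exponent}
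\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fractional $p$-Laplacian, critical exponent, nonlocal Neumann condition, convex cones.}

\begin{abstract}
Let~$s\in(0,1)$ and~$1\le p<n/s$. We show that the critical $W^{s,p}$ Sobolev quotient with exterior Neumann condition has a minimizer in the halfspace and, more generally, in every convex polyhedral cone. This was known for~$p=2$ in the halfspace. Minimizers also exist in all sufficiently narrow convex cones, in a generic convex cone and, when~$p=2$ or~$sp\le1$, in all smooth convex cones. For~$n\ge3$ and every admissible~$s$ and~$p$, an example shows that convexity cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Mathematical setting and main results}
This paper deals with the existence of extremals for fractional Sobolev inequalities under the nonlocal Neumann condition of~\cite{DRV}. We allow any exponent~$p\ge1$ and domains with edges and vertices. In this generality there is no explicit bubble to use as a test function, and a minimizing sequence may concentrate on a face of any dimension.

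Throughout the paper,
$$ n\ge1,\qquad s\in(0,1),\qquad 1\le p<\frac ns,\qquad q:=\frac{np}{n-sp},\qquad\theta:=\frac pq\in(0,1).$$
For a nonempty open set~$\Omega\subseteq\R^n$ we put~$Q(\Omega):=\R^{2n}\setminus(\Omega^c\times\Omega^c)$ and
\begin{equation}\label{SDEF}
\E_\Omega(u):=\iint_{Q(\Omega)}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy,\qquad
\Sob(\Omega):=\inf_{\|u\|_{L^q(\Omega)}=1}\E_\Omega(u).
\end{equation}
The infimum is taken over measurable functions~$u:\R^n\to\R$. It does not change under rigid motions and dilations of~$\Omega$.

A \emph{convex cone} is a nonempty open convex set with~$\lambda\Omega=\Omega$ for all~$\lambda>0$. It is \emph{polyhedral} if it is a finite intersection of halfspaces, the case~$\Omega=\R^n$ being included. Its \emph{aperture} is the supremum of the angles between two of its nonzero vectors. We write~$H:=\{x_n>0\}$.

DelaTorre, Dipierro, Pistoia and Valdinoci~\cite[Theorem~1.1]{DDPV} proved that~$\Sob(H)$ is attained when~$p=2$. Our main result removes the restriction on~$p$ and enlarges the class of domains.

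\begin{theorem}\label{POLY}
For every~$s\in(0,1)$ and~$1\le p<n/s$, the infimum in~\eqref{SDEF} is attained whenever~$\Omega$ is a convex polyhedral cone. In particular, it is attained in the halfspace and, if~$n\le2$, in every convex cone.
\end{theorem}

For cones that need not be polyhedral we have the following.

\begin{theorem}\label{CONV}
Let~$\Omega$ be a convex cone. The infimum in~\eqref{SDEF} is attained in each of these cases:
\begin{itemize}
\item[(i)] the aperture of~$\Omega$ is at most a suitable constant~$\alpha_0(n,s,p)>0$;
\item[(ii)] $sp\le1$ and~$\partial\Omega\setminus\{0\}$ is of class~$C^1$;
\item[(iii)] $p=2$ and~$\partial\Omega\setminus\{0\}$ is of class~$C^2$.
\end{itemize}
Moreover, for~$n\ge3$ and any admissible~$s$ and~$p$, it is attained in
$$\Omega_P:=\{t(x',1):\ t>0,\ x'\in\operatorname{int}P\}$$
for a residual set, in the Hausdorff metric, of convex bodies~$P\subset\R^{n-1}$.
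\end{theorem}

In all these cases, minimizing sequences are relatively compact in~$L^q(\Omega)$ up to dilations and translations that preserve~$\Omega$; see Proposition~\ref{CRIT}.

When~$p>1$, the Euler--Lagrange equation involves the fractional $p$-Laplacian and the nonlocal normal derivative of~\cite{BMPS,MPL}, which up to a constant is
$$ \mathcal N_{s,p}u(x):=\int_\Omega\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\,dy.$$
When~$p=1$, the quantity~$\operatorname{Per}_s(E;\Omega):=\frac12\E_\Omega(\chi_E)$ is the nonlocal perimeter of~\cite{CRS}.

\begin{corollary}\label{COR}
Let~$\Omega$ be as in Theorem~\ref{POLY} or Theorem~\ref{CONV}. If~$p>1$, the problem
\begin{equation}\label{PB}
\begin{cases}(-\Delta)^s_p u=u^{q-1}&\text{in }\Omega,\\
\mathcal N_{s,p}u=0&\text{in }\R^n\setminus\overline\Omega
\end{cases}
\end{equation}
has a nontrivial nonnegative weak solution. If~$p=1$, then for every~$m>0$ there is a minimizer of~$\operatorname{Per}_s(E;\Omega)$ among the sets~$E\subseteq\R^n$ with~$|E\cap\Omega|=m$.
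\end{corollary}

As usual for critical problems, compactness comes from strict inequalities between energy levels.

\begin{theorem}\label{STRICT}
For all admissible~$s$ and~$p$,
\begin{equation}\label{GAP1}\Sob(H)<\Sob(\R^n).\end{equation}
If~$\Omega$ is a convex cone other than a halfspace or~$\R^n$, then
\begin{equation}\label{GAP2}\Sob(\Omega)<\Sob(H)\end{equation}
in each of these cases: {\rm(a)} $\Omega$ is polyhedral; {\rm(b)} $sp\le1$; {\rm(c)} $p=2$ and~$\partial\Omega\setminus\{0\}$ is of class~$C^2$.
\end{theorem}

Without convexity, Theorem~\ref{POLY} is false.

\begin{theorem}\label{NONC}
Let~$n\ge3$. For all admissible~$s$ and~$p$, there is a connected union of two convex polyhedral cones in which the infimum in~\eqref{SDEF} is not attained.
\end{theorem}

We now compare these results with earlier work. For~$p=2$, Musina and Nazarov~\cite[Theorems~1.3 and~4.7]{MN} showed that~\eqref{GAP1} implies the attainment of~$\Sob(H)$, and they checked~\eqref{GAP1} for~$s$ near the upper end of its range. Still for~$p=2$, inequality~\eqref{GAP1} was established for all~$s$ in~\cite{DDPV} and, independently, by Cinti, Talluri and Weth~\cite{CTW}. Both papers move the explicit whole-space bubble far inside~$H$. Using its decay, they find that the energy saved outside~$H$ outweighs the mass lost there.

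That comparison is our starting point. For~$p\ne1,2$, however, no formula for the whole-space extremals is known (see~\cite{BMS} for their existence and decay), and on a cone one has to compare with the unknown extremals of the tangent cones. We observe that no knowledge of the extremals is needed. The Sobolev inequality \emph{on the discarded region} bounds the lost mass by the power~$q/p>1$ of the saved energy, and this makes an induction on the number of faces possible. When the boundary is curved the discarded region has a cusp, and two further arguments are needed for cases~(b) and~(c).

For~$p=1$, isoperimetric sets in the halfspace were obtained in~\cite{MNP} for a different, regional, perimeter. In the local case, the extremals in a convex cone are restrictions of radial bubbles, see~\cite{LPT,CFR}. The symmetrization and transport arguments behind that fact are not used here.

\subsection{Future directions of investigation}
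The local theory suggests that~$\Sob(\Omega)$ is attained in \emph{every} convex cone, for all~$s$ and~$p$. We prove this statement in full only for~$n\le2$. In higher dimension two difficulties remain. For smooth cones with~$sp>1$ and~$p\ne2$, we do not know the sign of the first curvature correction to the energy, since our computation of it in Section~\ref{S:QUAD} uses the quadratic structure. For wide cones with both edges and curved faces, one would need to compare~$\Omega$ with tangent cones that are approached at an arbitrarily slow rate. This leads to the question of whether~$\Sob$ is increasing under inclusion of convex cones.

\subsection{Organization of the paper}
Section~\ref{S:BOUNDS} contains the basic inequalities and Section~\ref{S:CRIT} a compactness criterion. Theorem~\ref{POLY} is proved in Section~\ref{S:POLY}, Theorem~\ref{STRICT} in Section~\ref{S:STRICT}, and the remaining statements in Section~\ref{S:REST}. The appendix, which is independent of the other sections, deals with optimal exterior values and with varying domains.

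\section{Some useful bounds}\label{S:BOUNDS}

We set~$K(z):=|z|^{-n-sp}$ and, for a measurable set~$A$,
$$ \Gamma_Au(x):=\int_A|u(x)-u(y)|^pK(x-y)\,dy,\qquad
M_Au(x):=\sup_{r>0}r^{\frac nq-n}\int_{A\cap B_r(x)}|u|.$$
By the H\"older Inequality,
\begin{equation}\label{MHOL} M_Au(x)\le C\|u\|_{L^q(A)}.\end{equation}
We say that~$A$ is \emph{$\delta$-thick at~$x$} if~$|A\cap B_r(x)|\ge\delta r^n$ for all~$r>0$, and \emph{$\delta$-thick} if this holds at every~$x\in A$. A union of $\delta$-thick sets is $\delta$-thick. A convex cone~$\Omega$ satisfies~$\overline\Omega+\Omega\subseteq\Omega$, so it is $|\Omega\cap B_1|$-thick at every point of~$\overline\Omega$.

The next estimate adapts Brezis's short proof of the fractional Sobolev inequality (see~\cite{Ponce}). For refinements by Morrey norms see also~\cite{PP}.

\begin{lemma}\label{POINT}
Let~$A$ be $\delta$-thick at~$x$, let~$u\in L^q(A)$ and assume that~$\Gamma_Au(x)<+\infty$. Then, with~$C$ depending only on~$n$, $s$, $p$ and~$\delta$,
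\begin{equation}\label{PW} |u(x)|^q\le C\,(M_Au(x))^{q-p}\,\Gamma_Au(x).\end{equation}
In particular, if~$A$ is $\delta$-thick, then for some~$c=c(n,s,p,\delta)>0$
\begin{equation}\label{REG} \int_A\Gamma_Au\ge c\left(\int_A|u|^q\right)^{\theta}.\end{equation}
\end{lemma}

\begin{proof}
We average~$|u(x)|\le|u(y)|+|u(x)-u(y)|$ over~$y\in A\cap B_r(x)$ and obtain
$$ |u(x)|\le C_0\,r^{-n/q}M_Au(x)+C_0\,r^s(\Gamma_Au(x))^{1/p}.$$
We may assume that~$u(x)\ne0$. Then~$M_Au(x)>0$, as one sees by letting~$r\searrow0$. Choose~$r$ so that the first term on the right equals~$|u(x)|/2$. Since~$spq/n=q-p$, this gives~\eqref{PW}. Integrating over~$A$ and using~\eqref{MHOL}, we get~\eqref{REG}.
\end{proof}

It follows that~$\Sob(\Omega)>0$ for every convex cone. Next we record the effect of shrinking the domain. If~$\Omega\subseteq T$ and~$D:=T\setminus\Omega$, then~$Q(\Omega)$ and~$D\times\Omega^c$ are disjoint subsets of~$Q(T)$, so that
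\begin{equation}\label{CUT0} \E_T(u)\ge\E_\Omega(u)+\int_D\Gamma_{\Omega^c}u.\end{equation}

\begin{lemma}\label{CUT}
Let~$\Omega\subseteq T$ be nonempty open sets with~$\Sob(\Omega)\ge\Sob(T)$, let~$D:=T\setminus\Omega$, and let~$u$ be a minimizer for~$\Sob(T)$. Then
$$ \int_D\Gamma_{\Omega^c}u\le\Sob(T)\int_D|u|^q.$$
\end{lemma}

\begin{proof}
With~$\ell:=\int_D|u|^q$ we have~$\E_\Omega(u)\ge\Sob(\Omega)(1-\ell)^\theta\ge\Sob(T)(1-\ell)$. Now use~\eqref{CUT0}.
\end{proof}

The last estimate of this section identifies the order of magnitude of~$\Sob$.

\begin{lemma}\label{SIZE}
Let~$\Sigma$ be a convex cone, $\sigma:=|\Sigma\cap B_1|$, and let~$T\supseteq\Sigma$ be open and convex. Then, with positive constants depending only on~$n$, $s$ and~$p$,
$$ \Sob(\Sigma)\le C\sigma^{sp/n}\qquad\text{and}\qquad\Sob(T)\ge c\,\sigma^{sp/n}.$$
\end{lemma}

\begin{proof}
Fix a nonzero radial~$\varphi\in C^\infty_c(\R^n)$. Since~$\Gamma_{\R^n}\varphi$ is radial too, we have~$\E_\Sigma(\varphi)\le2\int_\Sigma\Gamma_{\R^n}\varphi=C\sigma$ and~$\|\varphi\|^p_{L^q(\Sigma)}=c\,\sigma^\theta$. This gives the first bound.

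For the second, let~$\|u\|_{L^q(T)}=1$. For~$x\in T$ set~$V(x,r):=|T\cap B_r(x)|$. Convexity gives~$x+\Sigma\subseteq T$, hence~$V(x,r)\ge\sigma r^n$, and it also gives~$V(x,2r)\le2^nV(x,r)$. Define
\begin{align*}
\phi(x,r)&:=\frac1{V(x,r)}\int_{T\cap B_r(x)}|u(x)-u(\xi)|^p\,d\xi,\\
\psi(x,r)&:=\frac1{r^n}\int_{B_{2r}(x)}|u(x)-u(y)|^p\,dy.
\end{align*}
Let~$x,\xi\in T$ with~$|x-\xi|<r$. Comparing~$u(x)$ and~$u(\xi)$ with~$u(y)$ and averaging over~$y\in B_r(x)$, we find~$|u(x)-u(\xi)|^p\le C\psi(x,r)+C\psi(\xi,r)$. Also~$V(\xi,r)\le2^nV(x,r)$. Fubini's Theorem then yields~$\int_T\phi(\cdot,r)\le C\int_T\psi(\cdot,r)$. Therefore the function~$h(x):=\int_0^\infty\phi(x,r)\,r^{-1-sp}\,dr$ satisfies
$$ \int_Th\le C\int_T\Gamma_{\R^n}u\le C\E_T(u).$$
Since~$\phi(x,r)\le2^n\phi(x,r')$ for~$r'\in[r,2r]$, we have~$\phi(x,r)\le Cr^{sp}h(x)$, and thus
$$ |u(x)|\le(\sigma r^n)^{-1/q}+Cr^sh(x)^{1/p}.$$
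Choosing~$r$ as in Lemma~\ref{POINT}, we get~$\sigma^{sp/n}|u(x)|^q\le Ch(x)$. It remains to integrate over~$T$.
\end{proof}

\section{A compactness criterion}\label{S:CRIT}

For nonempty open sets whose boundaries have measure zero, we write~$\Omega_k\to T$ if every point of~$T$ lies in~$\Omega_k$ for large~$k$, and~$\liminf_k\dist(y,\Omega_k)>0$ for every~$y\notin\overline T$. By Blaschke's Selection Theorem (see~\cite{Sch}), a sequence of open convex sets containing a fixed ball has a subsequence that converges in this sense to an open convex set. The limit is unique among open convex sets.

Let~$\Omega$ be a convex cone and~$L:=\overline\Omega\cap(-\overline\Omega)$, so that~$\Omega+L=\Omega$. An open convex set~$T$ is a \emph{limit at infinity} of~$\Omega$ if
$$\Omega-z_k\to T\qquad\text{for some }z_k\in\overline\Omega\cap L^\perp\text{ with }|z_k|\to+\infty.$$
Such limits play the same role in local isoperimetric problems, see~\cite{LRV}.

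\begin{proposition}\label{CRIT}
Let~$\Omega$ be a convex cone such that~$\Sob(\Omega)<\Sob(T)$ for each of its limits at infinity~$T$. Then~$\Sob(\Omega)$ is attained. Moreover, after dilations and translations along~$L$, every minimizing sequence has a subsequence converging in~$L^q(\Omega)$ to a minimizer.
\end{proposition}

\begin{proof}
Let~$u_k$ be a minimizing sequence with~$\|u_k\|_{L^q(\Omega)}=1$. Integrating~\eqref{PW} with~$A=\Omega$, we find~$c>0$, $z_k\in\Omega$ and~$r_k>0$ such that
$$ r_k^{\frac nq-n}\int_{\Omega\cap B_{r_k}(z_k)}|u_k|\ge c.$$
After a norm-preserving dilation and a translation along~$L$, we may assume that~$r_k=1$ and~$z_k\in L^\perp$.

Let~$\widetilde u_k$ be the extension of~$u_k|_\Omega$ given by Lemma~\ref{REFL}, and set~$v_k:=\widetilde u_k(\cdot+z_k)$ and~$\Omega_k:=\Omega-z_k\supseteq\Omega$. The sequence~$v_k$ is bounded in the space~$X$ defined in~\eqref{XDEF}. The embedding of~$W^{s,p}$ into~$L^p$ is compact on balls~\cite[Theorem~7.1]{DPV}. Hence, along a subsequence, $v_k\to v$ in~$L^p_{\rm loc}(\R^n)$ and almost everywhere, and~$\Omega_k\to T$. Since~$\int_{T\cap B_1}|v|\ge c$, the mass~$m:=\int_T|v|^q$ belongs to~$(0,1]$.

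With the reduced energy~$\Eb$ of~\eqref{RED}, Lemmas~\ref{EXT} and~\ref{BL} give
\begin{equation}\label{SPLIT}
\Sob(\Omega)\ge\Eb_T(v)+\Sob(\Omega)(1-m)^\theta\ge\Sob(T)\,m^\theta+\Sob(\Omega)(1-m)^\theta.
\end{equation}
Now~$m^\theta+(1-m)^\theta\ge1$, with equality only if~$m=1$. Thus~$\Sob(T)\le\Sob(\Omega)$, and our assumption forces~$z_k$ to be bounded. We may then suppose that~$z_k\to z$, so that~$T=\Omega-z$ and~$\Sob(T)=\Sob(\Omega)>0$. From~\eqref{SPLIT} we conclude that~$m=1$ and~$\Eb_T(v)=\Sob(T)$. By Lemma~\ref{EXT}, the function~$v(\cdot-z)$, redefined outside~$\Omega$, is a minimizer. By Lemma~\ref{BL}, $\|v_k-v\|_{L^q(\Omega_k)}\to0$, whence~$u_k\to v(\cdot-z)$ in~$L^q(\Omega)$.
\end{proof}

For~$e\in\overline\Omega$, the open tangent cone of~$\Omega$ at~$e$ is
$$ T_e:=\bigcup_{\lambda>0}\lambda(\Omega-e)=\Omega+\R e.$$

\begin{lemma}\label{TANG}
Every limit at infinity~$T$ of~$\Omega$ contains~$T_e$ for some unit vector~$e\in\overline\Omega$.
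\end{lemma}

\begin{proof}
We may assume that~$z_k/|z_k|\to e$. If~$x\in T_e$, then~$e+\tau x\in\Omega$ for some~$\tau>0$, and so~$z_k+\tau|z_k|x\in\Omega$ for large~$k$. By convexity, $z_k+x\in\Omega$ for large~$k$. Hence~$T_e$ is contained in the interior of~$\overline T$, which is~$T$.
\end{proof}

\section{Proof of Theorem~\ref{POLY}}\label{S:POLY}

\begin{proof}[Proof of Theorem~\ref{POLY}]
Write~$\Omega=\{\nu_i\cdot x>0\text{ for }i=1,\dots,N\}$, so that~$L=\bigcap_i\nu_i^\perp$. We argue by induction on~$N$. If~$N=0$, then~$\Omega=L=\R^n$ has no limits at infinity and Proposition~\ref{CRIT} applies. Let now~$N\ge1$.

\step{Step 1. Comparison with the tangent cones.}
We claim that
\begin{equation}\label{TGAP}\Sob(\Omega)<\Sob(T_e)\qquad\text{for every }e\in\overline\Omega\setminus L.\end{equation}
The set~$I(e):=\{i:\nu_i\cdot e=0\}$ is a proper subset of~$\{1,\dots,N\}$, and
$$T_e=\{\nu_i\cdot x>0\text{ for }i\in I(e)\}.$$
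By the inductive hypothesis, $\Sob(T_e)$ has a minimizer~$u$.

For~$t\in\R$ we slide the cone along~$e$, setting~$\Omega_t:=\Omega-te\subseteq T_e$. Since~$T_e$ is invariant in the direction~$e$,
$$ D_t:=T_e\setminus\Omega_t=D_0-te,\qquad D_0=\bigcup_{j\notin I(e)}T_e\cap\{\nu_j\cdot x\le0\}.$$
For~$j\notin I(e)$ we have~$\nu_j\cdot e>0$, so the open cone~$T_e\cap\{\nu_j\cdot x<0\}$ is nonempty. Consequently~$D_t$ is $\delta$-thick, with~$\delta>0$ independent of~$t$.

Let~$\ell(t):=\int_{D_t}|u|^q$. If~\eqref{TGAP} were false, then~\eqref{REG} and Lemma~\ref{CUT} would give
$$ c\,\ell(t)^\theta\le\int_{D_t}\Gamma_{D_t}u\le\int_{D_t}\Gamma_{\Omega_t^c}u\le\Sob(T_e)\,\ell(t)\qquad\text{for all }t\in\R.$$
As~$\theta<1$, the function~$\ell$ could not take small positive values. But~$\ell$ is continuous, with limit~$1$ at~$-\infty$ and limit~$0$ at~$+\infty$. This proves~\eqref{TGAP}.

\step{Step 2. The limits at infinity.}
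Let~$\Omega-z_k\to T$ with~$z_k\in\overline\Omega\cap L^\perp$ and~$|z_k|\to+\infty$. Along a subsequence, $\nu_i\cdot z_k$ converges for~$i$ in some set~$I$ and tends to~$+\infty$ for~$i\notin I$. The set~$I$ is proper, because~$\sum_i|\nu_i\cdot z|$ is a norm on~$L^\perp$. The orthogonal projections~$\widehat z_k$ of~$z_k$ onto the span of~$\{\nu_i\}_{i\in I}$ converge to some~$\widehat z$. For a fixed large~$k$, the vector~$e:=z_k-\widehat z_k$ lies in~$\overline\Omega\setminus L$ and satisfies~$I(e)=I$. Therefore
$$ T=\{\nu_i\cdot(x+\widehat z)>0\text{ for }i\in I\}=T_e-\widehat z.$$
By~\eqref{TGAP} we have~$\Sob(\Omega)<\Sob(T)$, and Proposition~\ref{CRIT} completes the induction.
\end{proof}

\section{Proof of Theorem~\ref{STRICT}}\label{S:STRICT}

Inequality~\eqref{GAP1} is~\eqref{TGAP} with~$\Omega=H$ and~$e=e_n$. Case~(a) also follows from~\eqref{TGAP}: here~$\dim L\le n-2$, so we can take~$e\notin L$ in the relative interior of a facet, and then~$T_e$ is a halfspace.

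For cases~(b) and~(c), we let~$S:=\Sob(H)$ and fix a minimizer~$u$ for~$H$. Replacing~$u$ by~$|u|$, we assume that~$u\ge0$. We have
\begin{equation}\label{OUT} u\in L^q(\R^n)\qquad\text{and}\qquad u\not\equiv0\ \text{ in }H^c.\end{equation}
The first property is contained in Lemma~\ref{EXT}. If the second failed, then~$S=\E_{\R^n}(u)\ge\Sob(\R^n)$, against~\eqref{GAP1}.

\subsection{The case \texorpdfstring{$sp\le1$}{sp at most 1}}
In this range, the energy saved at long distances dominates any loss near the concentration point.

\begin{proof}[Proof of Theorem~\ref{STRICT}(b)]
Take a point of~$\Omega$ and a nearest point of~$\partial\Omega$. A rigid motion then carries~$\Omega$ to a set~$\Omega'$ with~$B_\rho(\rho e_n)\subseteq\Omega'\subsetneq H$ for some~$\rho>0$. The set~$D:=H\setminus\Omega'$ satisfies
\begin{equation}\label{CUSP} |D|>0\qquad\text{and}\qquad|D\cap B_r|\le Cr^{n+1}\quad\text{for all }r>0.\end{equation}

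\step{Step 1. A lower bound for the saved energy.}
By~\eqref{OUT}, $u$ is not almost everywhere constant in~$B_{R_0}\setminus H$ for some~$R_0$. Thus~$\min_{t\in\R}\int_{B_{R_0}\setminus H}|u-t|^p>0$, and so
\begin{equation}\label{LOW} \Gamma_{H^c}u(x)\ge c\,(1+|x|)^{-n-sp}\qquad\text{for all }x\in\R^n.\end{equation}

\step{Step 2. An upper bound for the lost mass.}
We claim that there is~$R\ge1$ such that, for every closed halfspace~$A$ and every~$x\in A$,
\begin{equation}\label{UP} S\,u^q(x)\le\frac12\Gamma_Au(x)+R\,\chi_{B_R}(x).\end{equation}
We have~$M_{\R^n}u(x)\to0$ as~$|x|\to+\infty$. Indeed, this is clear for compactly supported functions, since~$q>1$, and it extends to~$L^q(\R^n)$ by~\eqref{MHOL}. Hence~\eqref{PW} gives~$Su^q(x)\le\frac12\Gamma_Au(x)$ outside a ball that does not depend on~$A$.

For the remaining points we apply~\eqref{PW} to~$w:=(u-t)_+$. We have~$\Gamma_Aw\le\Gamma_Au$, and~$\|w\|_{L^q(\R^n)}\to0$ as~$t\to+\infty$. So, for a fixed large~$t$,
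$$Su^q(x)\le2^qSw^q(x)+2^qSt^q\le\frac12\Gamma_Au(x)+2^qSt^q.$$
Taking~$R$ large, we obtain~\eqref{UP}.

\step{Step 3. Conclusion.}
Suppose that~$\Sob(\Omega)\ge S$. For~$\lambda>0$ let~$G_\lambda:=\int_{\lambda D}\Gamma_{(\lambda\Omega')^c}u$, which is finite by~\eqref{CUT0}. By convexity, each point of~$\lambda D$ lies in a closed halfspace disjoint from~$\lambda\Omega'$. Lemma~\ref{CUT} and~\eqref{UP} then give
$$G_\lambda\le\frac12G_\lambda+R\,|\lambda D\cap B_R|.$$
We bound~$G_\lambda$ from below by~\eqref{LOW} and rescale, with~$r:=R/\lambda$. The result is
\begin{equation}\label{DINI}
\int_{D\setminus B_r}\frac{dx}{|x|^{n+sp}}\le\frac{C\,|D\cap B_r|}{r^{n+sp}}\qquad\text{for all }r>0.
\end{equation}
As~$sp\le1$, the right-hand side stays bounded when~$r\searrow0$, by~\eqref{CUSP}. Thus~$|x|^{-n-sp}$ is integrable over~$D$. But the right-hand side of~\eqref{DINI} is at most~$C\int_{D\cap B_r}|x|^{-n-sp}\,dx$, so it tends to zero. Hence~$|D|=0$, in contradiction with~\eqref{CUSP}.
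\end{proof}

\subsection{The case \texorpdfstring{$p=2$}{p=2}}\label{S:QUAD}
As in the local theory~\cite{AM}, we concentrate the halfspace minimizer at a point of positive mean curvature. Since~$u$ is not explicit, the sign of the correction will be read off from a conformal vector field.

\begin{proof}[Proof of Theorem~\ref{STRICT}(c)]
In view of cases~(a) and~(b), we may assume that~$s>1/2$ and that~$\Omega$ is not polyhedral. Then~$n\ge3$ and~$a:=\frac{n-2s}2>\frac12$. We use the abbreviations
$$Q:=Q(H),\qquad\E:=\E_H,\qquad z:=x-y,\qquad K:=K(z),\qquad[f]:=f(x)-f(y),$$
and we set~$Q_x:=\{y:(x,y)\in Q\}$, which is~$\R^n$ if~$x\in H$ and~$H$ otherwise.

Let~$\eta$ be Lipschitz and constant outside a ball. Then~$\Gamma_{\R^n}\eta(x)\le C(1+|x|)^{-n-2s}$, so~$\E(\eta u)<+\infty$ by~\eqref{OUT}. The minimality of~$u$ thus gives
\begin{equation}\label{EL} \iint_Q[u]\,[\eta u]\,K=S\int_H\eta\,u^q.\end{equation}

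\step{Step 1. An inequality of Hardy type.}
Let~$t:=\log(|x|/|y|)$. We show that, for every nonnegative~$v\in L^q(\R^n)$,
\begin{equation}\label{HARDY} \iint_Q4\sinh^2\Big(\frac{at}2\Big)\,v(x)\,v(y)\,K\le\E(v).\end{equation}
The argument is a variant of the ground state substitution in~\cite{FS}. By truncation and monotone convergence, we may assume that~$v$ is bounded and vanishes outside a set of finite measure, so that~$\int v^2|x|^{-2s}<+\infty$. From~$2v(x)v(y)\le e^{at}v^2(x)+e^{-at}v^2(y)$ we get
\begin{equation}\label{ALG}
[v]^2-4\sinh^2\Big(\frac{at}2\Big)v(x)v(y)\ge\frac{1-e^{2at}}2\,v^2(x)+\frac{1-e^{-2at}}2\,v^2(y).
\end{equation}
For~$x\ne0$ and~$\rho>0$, the inversion~$y\mapsto|x|^2y/|y|^2$ preserves~$Q_x\cap\{|t|>\rho\}$ and shows that
$$ \int_{Q_x\cap\{|t|>\rho\}}e^{2at}K\,dy=\int_{Q_x\cap\{|t|>\rho\}}K\,dy\le C_\rho|x|^{-2s}.$$
Hence the right-hand side of~\eqref{ALG} has zero integral over~$Q\cap\{|t|>\rho\}$. Letting~$\rho\searrow0$, we obtain~\eqref{HARDY}.

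\step{Step 2. Finiteness of the first moments.}
We claim that
\begin{equation}\label{MOM}
\int_H|x|\,u^q+\int_{\R^n}(1+|x|)^{1-2s}u^2+\iint_Q(|x|+|y|)\,[u]^2K<+\infty.
\end{equation}
Let~$\kappa\in[\frac12,a)$, $w_\kappa(x):=\max\{|x|,1\}^\kappa$ and~$w:=\min\{w_\kappa,j\}$, with~$j\ge1$. Then
$$ [u]\,[w^2u]=[wu]^2-u(x)u(y)[w]^2$$
and
$$\frac{[w]^2}{w(x)w(y)}\le4\sinh^2\Big(\frac{\kappa t}2\Big)\le\frac{\kappa^2}{a^2}\cdot4\sinh^2\Big(\frac{at}2\Big).$$
We use~\eqref{EL} with~$\eta=w^2$, then~\eqref{HARDY} with~$v=wu$, and then the H\"older Inequality. For every~$R\ge1$ this yields
$$ \Big(1-\frac{\kappa^2}{a^2}\Big)\E(wu)\le S\int_Hw^2u^q\le SR^{2\kappa}+\|u\|^{q-2}_{L^q(H\setminus B_R)}\,\E(wu).$$
Fixing~$R$ large and sending~$j\to+\infty$, we see that~$w_\kappa u$ has finite energy and belongs to~$L^q(H)$. As~$\kappa q>1$, the first integral in~\eqref{MOM} is finite.

Now take~$\kappa>\frac12$, $v:=w_\kappa u$ and~$\varrho:=1+|x|$. Averaging~$v^2(x)\le2[v]^2+2v^2(y)$ over~$y\in H\cap B_\varrho$, we find~$v^2(x)\le C\varrho^{2s}\big(\Gamma_Hv(x)+\varrho^{-n}\big)$ for all~$x\in\R^n$. Thus
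$$\varrho^{1-2s}u^2(x)\le C\varrho^{1-2\kappa}\big(\Gamma_Hv(x)+\varrho^{-n}\big),$$
which is integrable.

Finally, with~$\omega:=w_{1/2}$ we have~$\omega(y)[u]=[\omega u]-u(x)[\omega]$. Moreover~$\Gamma_{\R^n}\omega(x)\le C\varrho^{1-2s}$, because~$2s>1$. This bounds the third integral in~\eqref{MOM}.

\step{Step 3. The sign of a moment.}
We prove that
\begin{equation}\label{SIGN} \Lambda:=\iint_Q\frac{x_n+y_n}2\,[u]^2K-S\int_Hx_nu^q>0.\end{equation}
Fix~$\zeta\in C^\infty_c(B_2,[0,1])$ with~$\zeta=1$ in~$B_1$, and let~$\eta(x):=x_n\zeta(x/R)$ with~$R\ge1$. Define~$\Lambda_R$ as~$\Lambda$, with~$\eta(x)$ and~$\eta(y)$ in place of~$x_n$ and~$y_n$. By~\eqref{MOM}, $\Lambda_R\to\Lambda$ as~$R\to+\infty$. Since
$$[u]\,[\eta u]=\frac{\eta(x)+\eta(y)}2\,[u]^2+\frac12[u^2]\,[\eta],$$
equation~\eqref{EL} and the symmetry of~$Q$ give
$$ \Lambda_R=-\frac12\iint_Q[u^2]\,[\eta]\,K=\lim_{\rho\searrow0}\int_{\R^n}u^2J_\rho,\qquad
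J_\rho(x):=\int_{Q_x\setminus B_\rho(x)}(\eta(y)-\eta(x))\,K\,dy.$$
For~$0<\rho<1$ let
$$ b_{\rho,R}(x):=\int_{Q_x\cap\{\rho<|z|<R\}}(y_n-x_n)\,K\,dy.$$
This function vanishes in~$H$ by symmetry. If~$x_n<0$, its integrand is positive and~$b_{\rho,R}(x)\le C|x_n|^{1-2s}$. We claim that, uniformly in~$\rho$ and~$R$,
\begin{equation}\label{TAY} \big|J_\rho(x)-\zeta(x/R)\,b_{\rho,R}(x)\big|\le C(R+|x|)^{1-2s}.\end{equation}
If~$|x|>4R$, this follows from~$|J_\rho(x)|\le CR^{n+1}|x|^{-n-2s}$. If~$|x|\le4R$, we use~$|\eta|\le CR$ where~$|z|\ge R$, and Taylor's formula with~$|D^2\eta|\le C/R$ where~$|z|<R$. The tangential first order terms cancel by symmetry, and so
$$J_\rho(x)=\partial_n\eta(x)\,b_{\rho,R}(x)+O(R^{1-2s}).$$
As~$\partial_n\eta(x)=\zeta(x/R)+O(|x_n|/R)$, we obtain~\eqref{TAY}.

By~\eqref{MOM} and dominated convergence, $\int u^2(R+|x|)^{1-2s}\to0$ as~$R\to+\infty$. Therefore Fatou's Lemma gives
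$$ \Lambda\ge\int_{H^c}u^2(x)\int_H(y_n-x_n)\,K\,dy\,dx,$$
which is positive by~\eqref{OUT}.

\step{Step 4. Inner variations.}
For a smooth vector field~$Y$ with~$|\nabla Y(x)|\le C(1+|x|)$, the bound~\eqref{MOM} allows us to define
$$ \F(Y):=\iint_Q\left(\dv Y(x)+\dv Y(y)-(n+2s)\frac{[Y]\cdot z}{|z|^2}\right)[u]^2K-\theta S\int_Hu^q\dv Y.$$
If~$Y_n=0$ on~$\partial H$, then~$\F(Y)=0$. Indeed, suppose first that~$Y$ has compact support. For small~$|\tau|$, the diffeomorphism~$\mathrm{id}+\tau Y$ preserves~$H$. With~$u_\tau:=u\circ(\mathrm{id}+\tau Y)^{-1}$, the number~$\F(Y)$ is the derivative of~$\E(u_\tau)-S\|u_\tau\|^2_{L^q(H)}$ at its minimum point~$\tau=0$. The general case follows by dominated convergence, applied to~$\zeta(x/R)Y(x)$.

The conformal field~$Z(x):=|x|^2e_n-2x_nx$ satisfies
$$\dv Z=-2nx_n\qquad\text{and}\qquad[Z]\cdot z=-(x_n+y_n)|z|^2,$$
and it agrees with~$|x'|^2e_n$ on~$\partial H$. Since~$n\theta=n-2s$, we deduce from~\eqref{SIGN} that
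\begin{equation}\label{NEG} \F(|x'|^2e_n)=\F(Z)=-2(n-2s)\Lambda<0.\end{equation}

\step{Step 5. The test function.}
The second fundamental form of~$\partial\Omega\setminus\{0\}$ is nonzero at some point. Otherwise the normal would be locally constant on the compact set~$\partial\Omega\cap\partial B_1$, and~$\Omega$ would be polyhedral. Hence a rigid motion carries~$\Omega$ to a set~$\Omega'\subseteq H$ which, near the origin, is the epigraph of a convex~$C^2$ function~$g_0$ with
$$g_0(0)=0,\qquad\nabla g_0(0)=0,\qquad A:=D^2g_0(0),\qquad\tr A>0.$$
Let~$Y_A(x):=\frac12(Ax'\cdot x')\,e_n$. The average of~$\F(Y_{O^TAO})$ over~$O\in O(n-1)$ equals $\frac{\tr A}{2(n-1)}\F(|x'|^2e_n)$. By~\eqref{NEG}, after an orthogonal transformation of~$\Omega'$ in the variable~$x'$, we may assume that~$\F(Y_A)<0$.

Multiplying~$g_0$ by a cutoff function, we get~$g\in C^2_c(\R^{n-1})$ such that~$\Omega'':=\{x_n>g(x')\}$ contains~$\Omega'$ and coincides with it near the origin. For~$\e>0$ let
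$$ g_\e(x):=\frac{g(\e x')}\e,\qquad\Phi_\e(x):=x+g_\e(x)e_n,\qquad u_\e:=u\circ\Phi_\e^{-1}.$$
The maps~$\Phi_\e$ fix the origin, preserve the Lebesgue measure, are bi-Lipschitz uniformly in~$\e$, and send~$H$ onto~$\Omega''/\e$. By~\eqref{MOM},
$$ \int_{\Omega'/\e}u_\e^q\ge\int_{H\cap B_{c/\e}}u^q=1-o(\e).$$
Furthermore, $\e^{-1}g_\e e_n\to Y_A$ pointwise, and
$$\big|K(z+[g_\e]e_n)-K(z)\big|\le C\,\frac{|[g_\e]|}{|z|}\,K(z)\le C\e\,(|x|+|y|)\,K(z).$$
Thus~\eqref{MOM} and dominated convergence give, as~$\dv Y_A=0$,
$$ \E_{\Omega'/\e}(u_\e)\le\E_{\Omega''/\e}(u_\e)=\iint_Q[u]^2K(z+[g_\e]e_n)=S+\e\,\F(Y_A)+o(\e).$$
For small~$\e$ we conclude that~$\Sob(\Omega)=\Sob(\Omega'/\e)<S$.
\end{proof}

\section{Proofs of Theorem~\ref{CONV}, Corollary~\ref{COR} and Theorem~\ref{NONC}}\label{S:REST}

\begin{proof}[Proof of Theorem~\ref{CONV}]
By Theorem~\ref{POLY}, we may assume that~$\Omega$ is not polyhedral, so that~$n\ge3$. We check the assumption of Proposition~\ref{CRIT}. Let~$T$ be a limit at infinity, and let~$e$ be given by Lemma~\ref{TANG}.

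In case~(i), we take~$\alpha_0<1$. Then~$\Omega\cap B_1$ is contained in
$$\{x\in T_e:\ |x\cdot e|<1,\ \dist(x,\R e)<\alpha_0\}.$$
The cone~$T_e$ is invariant under dilations in the directions orthogonal to~$e$. Therefore $|\Omega\cap B_1|\le2^n\alpha_0^{n-1}|T_e\cap B_1|$. Lemma~\ref{SIZE} now gives
$$\Sob(\Omega)\le C\alpha_0^{(n-1)sp/n}\,\Sob(T)<\Sob(T),$$
provided that~$\alpha_0$ is small enough.

If~$\partial\Omega\setminus\{0\}$ is of class~$C^1$, then~$T_e$ is a halfspace or~$\R^n$, and the same is true of the convex set~$T\supseteq T_e$. By~\eqref{GAP1}, it is then enough to have~\eqref{GAP2}. Hence~(ii) and~(iii) follow from Theorem~\ref{STRICT}.

For the last assertion, consider the set of convex bodies~$P$ with~$\Sob(\Omega_P)<\Sob(H)$. It is open by Corollary~\ref{USC}. It is dense, since it contains all polytopes by Theorem~\ref{STRICT}(a). By a theorem of Klee and Gruber~\cite{Klee,Gruber}, the convex bodies with~$C^1$ boundary form a residual set. The intersection of these two sets is residual, and the previous paragraph applies to each of its elements.
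\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR}]
Let~$u\ge0$ be a minimizer. If~$p>1$, differentiating the quotient shows that
$$ \iint_{Q(\Omega)}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+sp}}\,dx\,dy=\Sob(\Omega)\int_\Omega u^{q-1}\varphi$$
whenever~$\E_\Omega(\varphi)+\|\varphi\|_{L^q(\Omega)}<+\infty$. As~$q\ne p$, a positive multiple of~$u$ is a weak solution of~\eqref{PB}.

If~$p=1$, let~$E_t:=\{u>t\}$. By Fubini's Theorem and the Minkowski Integral Inequality,
$$ \Sob(\Omega)=\int_0^{\infty}\E_\Omega(\chi_{E_t})\,dt\ge\Sob(\Omega)\int_0^{\infty}|E_t\cap\Omega|^{1/q}\,dt\ge\Sob(\Omega).$$
Hence~$\E_\Omega(\chi_{E_t})=\Sob(\Omega)|E_t\cap\Omega|^{1/q}$ for some~$t>0$ with~$0<|E_t\cap\Omega|<+\infty$. A dilation of~$E_t$ is the desired set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{NONC}]
For~$\alpha>0$ let
$$ W:=\{|x_2|<\alpha x_1\},\qquad\Omega:=W\cup\{x_n<0\},\qquad D:=\Omega\setminus W.$$
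Since~$n\ge3$, the wedge~$W$ is invariant in the direction~$e_n$. Thus~$\Omega-ke_n\to W$ as~$k\to+\infty$, and Corollary~\ref{USC} gives~$\Sob(\Omega)\le\Sob(W)$.

The set~$D$ is the union of the two right-angled wedges~$\{x_n<0,\ \pm x_2\ge\alpha x_1\}$. So~\eqref{REG} holds in~$D$ with a constant~$c$ independent of~$\alpha$. By Lemma~\ref{SIZE}, we can fix~$\alpha$ so small that~$\Sob(W)<\min\{c,\Sob(\R^n)\}$.

Suppose that~$u$ is a minimizer for~$\Omega$, and let~$\ell:=\int_D|u|^q$. By~\eqref{CUT0},
$$ \Sob(W)\ge\E_\Omega(u)\ge\Sob(W)(1-\ell)^\theta+\int_D\Gamma_{W^c}u\ge\Sob(W)(1-\ell)^\theta+c\,\ell^\theta.$$
This forces first~$\ell=0$ and then~$\int_D\Gamma_{W^c}u=0$. Hence~$u=0$ almost everywhere in~$W^c$. But then~$\E_\Omega(u)=\E_{\R^n}(u)\ge\Sob(\R^n)>\Sob(W)$, a contradiction.
\end{proof}

\appendix
\section{Auxiliary material}

All domains in this appendix are nonempty open sets whose boundaries have measure zero.

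\subsection{Optimal exterior values}
For~$u\in L^q(\Omega)$ and~$y\notin\overline\Omega$ we define
$$ F(y,t):=\int_\Omega|u(x)-t|^pK(x-y)\,dx,\qquad N_\Omega u(y):=\min_{t\in\R}F(y,t)^{1/p},$$
and we set~$N_\Omega u:=0$ in~$\overline\Omega$. The map~$u\mapsto N_\Omega u(y)$ is a seminorm. The \emph{reduced energy} is
\begin{equation}\label{RED} \Eb_\Omega(u):=\int_\Omega\Gamma_\Omega u+2\int_{\R^n}(N_\Omega u)^p.\end{equation}
For~$p=2$ and~$\Omega=H$, the following facts can be found in~\cite{MN} and~\cite{DDPV}.

\begin{lemma}\label{EXT}
We have~$\Eb_\Omega(u)=\min\{\E_\Omega(v):v=u\text{ in }\Omega\}$. If~$\Omega$ is a convex cone, every minimizer for~$\Sob(\Omega)$ belongs to~$L^q(\R^n)$.
\end{lemma}

\begin{proof}
If~$v=u$ in~$\Omega$, then~$\E_\Omega(v)=\int_\Omega\Gamma_\Omega u+2\int_{\Omega^c}F(y,v(y))\,dy$. The function~$F$ is continuous, and it is convex and coercive in~$t$. Its smallest minimum point~$v(y)$ is measurable, because~$v(y)\le t$ if and only if~$F(y,t)\le F(y,t')$ for all~$t'>t$. This proves the first statement.

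If~$u$ is a minimizer, then~$F(y,u(y))\le F(y,0)$ for almost every~$y\notin\overline\Omega$. By the triangle inequality,
$$ |u(y)|^p\int_\Omega K(x-y)\,dx\le2^p\int_\Omega|u(x)|^pK(x-y)\,dx.$$
Let~$d:=\dist(y,\Omega)$. The integral on the left is at least~$c\,d^{-sp}$, since~$\bar y+\Omega\subseteq\Omega$ for the point~$\bar y\in\overline\Omega$ nearest to~$y$. Splitting into dyadic annuli, we see that the integral on the right is at most~$Cd^{-sp}\mathcal M(|u|^p\chi_\Omega)(y)$. Here~$\mathcal M$ is the Hardy--Littlewood maximal operator, which is bounded on~$L^{q/p}(\R^n)$ because~$q>p$.
\end{proof}

\subsection{Reflection}
We consider the space
\begin{equation}\label{XDEF} X:=\{u\in L^q(\R^n):\E_{\R^n}(u)<+\infty\},\qquad\|u\|_X:=\|u\|_{L^q(\R^n)}+\E_{\R^n}(u)^{1/p}.\end{equation}

\begin{lemma}\label{REFL}
Let~$\Omega$ be a convex cone, $u\in L^q(\Omega)$ and~$\Eb_\Omega(u)<+\infty$. Then there is~$\widetilde u\in X$ with~$\widetilde u=u$ in~$\Omega$ and~$\|\widetilde u\|_X\le C\big(\|u\|_{L^q(\Omega)}+\Eb_\Omega(u)^{1/p}\big)$, where~$C$ does not depend on~$u$.
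\end{lemma}

\begin{proof}
We may assume that~$\Omega\ne\R^n$ and~$e_n\in\Omega$. Then~$\Omega=\{x_n>f(x')\}$ with~$f$ Lipschitz. The map~$\pi(x):=(x',f(x')+|x_n-f(x')|)$ is the identity on~$\Omega$ and a measure-preserving bijection from~$\R^n\setminus\overline\Omega$ onto~$\Omega$. It is Lipschitz, so~$K(x-y)\le CK(\pi(x)-\pi(y))$. Take~$\widetilde u:=u\circ\pi$.
\end{proof}

\subsection{Varying domains}
The next result is a form of the Brezis--Lieb Lemma~\cite{BL}. Working with the reduced energy avoids any need for convergence of the optimal exterior values, which need not be unique when~$p=1$.

\begin{lemma}\label{BL}
Let~$\Omega_k\to T$. Let~$u_k$ be bounded in~$X$, with~$u_k\to u$ in~$L^p_{\rm loc}(\R^n)$ and almost everywhere. Then
$$ \int_{\Omega_k}\big(|u_k|^q-|u_k-u|^q\big)\to\int_T|u|^q\qquad\text{and}\qquad
\Eb_{\Omega_k}(u_k)-\Eb_{\Omega_k}(u_k-u)\to\Eb_T(u).$$
\end{lemma}

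\begin{proof}
We use the following principle, valid on any measure space for~$r\ge1$. Suppose that~$f_k,g_k\ge0$, that~$|f_k-g_k|\le h\in L^r$, that~$g_k$ is bounded in~$L^r$, and that~$f_k\to f$ and~$g_k\to0$ almost everywhere. Then~$\int(f_k^r-g_k^r)\to\int f^r$. Indeed, for each~$\e>0$,
$$\big(|f_k^r-g_k^r-f^r|-\e g_k^r\big)_+\le C_\e h^r,$$
so it suffices to apply dominated convergence and then let~$\e\searrow0$.

By Fatou's Lemma, $u\in X$. Since~$\chi_{\Omega_k}\to\chi_T$ almost everywhere, the principle applies directly to the~$L^q$ norms and to the double integrals over~$\Omega_k\times\Omega_k$. For the exterior term we take~$r=p$ and
$$ f_k:=N_{\Omega_k}u_k,\qquad g_k:=N_{\Omega_k}(u_k-u),\qquad h:=(\Gamma_{\R^n}u)^{1/p}.$$
Then~$|f_k-g_k|\le N_{\Omega_k}u\le h$ and~$g_k^p\le\Gamma_{\R^n}(u_k-u)$, so only the pointwise convergence remains to be checked.

If~$y\in T$, then~$f_k(y)=g_k(y)=0$ for large~$k$. If~$y\notin\overline T$, then~$\dist(y,\Omega_k)\ge d>0$ for large~$k$, and
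$$ g_k(y)^p\le\int_{\R^n\setminus B_d(y)}|u_k(x)-u(x)|^pK(x-y)\,dx\to0,$$
by the local convergence and the bound in~$L^q(\R^n)$. Moreover, the convex functions $t\mapsto\int_{\Omega_k}|u(x)-t|^pK(x-y)\,dx$ converge pointwise to the corresponding coercive function for~$T$. Hence their minima converge, that is, $N_{\Omega_k}u(y)\to N_Tu(y)$. As~$|f_k-N_{\Omega_k}u|\le g_k$, we get~$f_k(y)\to N_Tu(y)$.
\end{proof}

\begin{corollary}\label{USC}
If~$\Omega_k\to T$ and~$T$ is a convex cone, then~$\limsup_k\Sob(\Omega_k)\le\Sob(T)$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{EXT} and~\ref{REFL}, $\Sob(T)$ is the infimum of~$\Eb_T(u)$ over~$u\in X$ with~$\|u\|_{L^q(T)}=1$. For such~$u$, apply Lemma~\ref{BL} to the constant sequence~$u_k=u$.
\end{proof}

\end{document}
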